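\documentclass[12pt]{amsart}

\usepackage{hyperref}
\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Hil}{\mathcal{H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\providecommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{problem}{Problem}

\begin{document}
\title{Minimal entanglement for deterministic dense coding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{dense coding, Schmidt coefficients, majorization, tight frames, partial Hadamard matrices}
\subjclass[2020]{Primary: 81P45, Secondary: 42C15, 15B34}

\begin{abstract}
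We prove the conjecture of Mozes, Oppenheim, and Reznik on the least entangled states that allow one qudit to carry $N$ messages without error, $d<N\le 2d$. The conjecture concerns unitary encodings, but our proof applies to arbitrary ones. We also find the least entangled state for all $N\le d^2/3$ with $N\not\equiv 1 \pmod d$, and the exact number of messages for every state of Schmidt rank two.
\end{abstract}

\maketitle

\section{The Mozes--Oppenheim--Reznik conjecture}

In \cite{mor} Mozes, Oppenheim, and Reznik asked how much entanglement is needed to send a given number of messages by dense coding \cite{bw}. Alice and Bob share a pure state. Alice applies to her half an operation that depends on the message and sends Bob the resulting $d$-level system. Bob must identify the message with certainty. The shared state matters only through its \emph{Schmidt vector}
\[
\lambda=(\lambda_1,\ldots,\lambda_s),\qquad \lambda_1\ge\dots\ge\lambda_s>0,\qquad \sum_j\lambda_j=1,
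\]
and its entanglement is the entropy $-\sum_j\lambda_j\log\lambda_j$. Set $\Lambda=\diag(\lambda)$. A \emph{unitary code} of size $N$ for $\lambda$ is a family of isometries $V_1,\dots,V_N\colon\C^s\to\C^d$, or equivalently of their unitary extensions, such that
\begin{equation}\label{ucode}
\tr(\Lambda V_i^*V_j)=\delta_{ij}.
\end{equation}
If Alice may apply arbitrary quantum channels, then we speak simply of a \emph{code}, see Definition \ref{code}. Every $\lambda$ with $s\le d$ has a unitary code of size $d$, given by the cyclic shifts. Computations for $d\le 7$ led to the following conjecture in \cite{mor}.

\begin{conj}[Mozes, Oppenheim, Reznik]\label{MOR}
The least entangled Schmidt vector with a unitary code of size $N$ is
\[
\Big(\frac{d-1}{d},\frac1d\Big)\quad\text{if }N=d+1,
\qquad\text{and}\qquad
\Big(\frac dN,\frac{N-d}{N}\Big)\quad\text{if }d+2\le N\le 2d.
\]
\end{conj}

The two cases have been open for opposite reasons. Wu, Cohen, Sun, and Griffiths \cite{wcsg} proved that a code of size $N$ forces $\lambda_1\le d/N$. Thus, for $N\ge d+2$ only the codes were missing. They were found in \cite{mor} when $N-d$ divides $d$, and by Bourdon, Gerjuoy, McDonald, and Williams \cite{bgmw} for $N=d+2$ and $N=2d-1$. For $N=d+1$ the code appears in \cite{mor}, and the bound was missing. The strict inequality $\lambda_1<d/(d+1)$ was shown in \cite{bgmw} for unitary codes and by Beran and Cohen \cite{bc2} for all codes. For unitary codes Gerjuoy, Williams, and Bourdon \cite{gwb} improved it to
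\[
\lambda_1\le\frac12\bigg(1+\sqrt{\frac{d-2}{d+2}}\bigg),
\]
and they reached $(d-1)/d$ under the extra assumption that the code contains the identity and the shift. The case $d=2$ is known, even for arbitrary encodings \cite{mor,bg}. We therefore assume throughout that $d\ge3$.

Our main result proves Conjecture \ref{MOR} and extends it to a range of $N$ which is quadratic in $d$. For $N=kd+r$, where $0\le r<d$, define
\[
\lambda^{(N)}=\Big(\underbrace{\frac dN,\ldots,\frac dN}_{k},\frac rN\Big),
\]
with the last term omitted when $r=0$. Recall that $\nu$ \emph{majorizes} $\lambda$ if $\lambda_1+\dots+\lambda_m\le\nu_1+\dots+\nu_m$ for all $m$, both vectors being padded with zeros.

\begin{thm}\label{main}
Let $N=kd+r$, where $1\le k\le d$ and $0\le r<d$. Suppose that one of the following holds.
\begin{enumerate}
\item[(i)] $N=d+1$ and $\nu=(1-1/d,1/d)$.
\item[(ii)] $\nu=\lambda^{(N)}$, and either $r=0$, or $r\ge2$ and $k\le d/3$.
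\end{enumerate}
Then $\nu$ has a unitary code of size $N$, and $\nu$ majorizes every Schmidt vector which has a code of size $N$. In particular, $\nu$ is the unique least entangled Schmidt vector with a code of size $N$.
\end{thm}

The case $r=0$ is known \cite{mor,wcsg} and is included for completeness. By Nielsen's theorem \cite{n}, majorization means that every state with a code of size $N$ can be converted to $\nu$ by local operations and classical communication. Hence $\nu$ minimizes every entanglement monotone, not only the entropy.

The minimizers in Conjecture \ref{MOR} have Schmidt rank two. For such states we have a complete answer.

\begin{thm}\label{two}
Let $\lambda=(\lambda_1,\lambda_2)$. The largest size of a code for $\lambda$ equals
\[
\begin{cases}
\lfloor d/\lambda_1\rfloor & \text{if }\lambda_1\le 1-1/d,\\
d & \text{if }\lambda_1>1-1/d,
\end{cases}
\]
and it is attained by a unitary code.
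\end{thm}

It was asked in \cite{wcsg} whether unitary encodings are always optimal, and there is numerical evidence that they are not \cite{bc1}. Theorems \ref{main} and \ref{two} show that they are optimal for the two problems above. Finally, some restriction on $k$ and $r$ in Theorem \ref{main}(ii) is unavoidable.

\begin{thm}\label{sat}
Let $N=kd+r$, where $1\le k<d$ and $0<r<d$. If $\lambda^{(N)}$ has a code of size $N$, then
\begin{equation}\label{rdk}
r(d-k)\ge d.
\end{equation}
The converse holds if $k\le d/3$ or if $r$ divides $d$.
\end{thm}

That $r=1$ is impossible was proved in \cite{bc2}. Theorem \ref{sat} also excludes, for example, $r=2$ with $k>d/2$.

The paper is organized as follows. Section 2 defines general codes and recalls the bound of \cite{wcsg}. Section 3 proves the necessary conditions. Their source is a linear dependence among the leading columns of the encoded states. Section 4 constructs the codes and completes the proofs. Section 5 describes the values of $N$ for which the least entangled state remains unknown.

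\section{Preliminary results}

This section fixes notation and records the known facts that we need, with their short proofs. Let $\Hil$ be the space of complex $d\times s$ matrices with the inner product $\langle\xi,\eta\rangle=\tr(\xi^*\eta)$. Norms of vectors and of rectangular matrices are Euclidean, and $\norm{\rho}$ is the operator norm when $\rho$ acts on $\Hil$. We write $\proj{\xi}$ for the operator $\eta\mapsto\langle\xi,\eta\rangle\xi$ on $\Hil$.

If Alice applies a channel with Kraus operators $K_\alpha\colon\C^s\to\C^d$, then Bob receives the state $\sum_\alpha\proj{\xi_\alpha}$, where $\xi_\alpha=K_\alpha\Lambda^{1/2}$. States can be distinguished with certainty exactly when their ranges are orthogonal. This leads to the following definition, in which we allow $s>d$.

\begin{defn}\label{code}
A \emph{message} for $\lambda$ is an operator on $\Hil$ of the form
\begin{equation}\label{message}
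\rho=\sum_\alpha\proj{\xi_\alpha},\qquad\text{where}\quad\sum_\alpha\xi_\alpha^*\xi_\alpha=\Lambda
\end{equation}
and the sums are finite. A \emph{code} of size $N$ is a family of $N$ messages with mutually orthogonal ranges.
\end{defn}

Every message has trace $1$. A message of rank one equals $\proj{V\Lambda^{1/2}}$ for an isometry $V$. Thus, unitary codes are the codes whose messages all have rank one.

We write an element of $\Hil$ as $(x,Y)$, where $x\in\C^d$ is its first column and $Y$ consists of the remaining columns. Define the isometry $E\colon\C^d\to\Hil$ by $Ex=(x,0)$. To a message $\rho$ we associate the orthogonal projection $P$ onto its range and the positive $d\times d$ matrix
\[
T=E^*PE.
\]
Since $\rho\le\norm{\rho}P$ and $\tr(E^*\rho E)=\lambda_1$, we have
\begin{equation}\label{trT}
\lambda_1\le\norm{\rho}\tr T\le\tr T.
\end{equation}
For the matrices $T_1,\dots,T_N$ associated to a code, orthogonality of the ranges gives
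\begin{equation}\label{sumT}
T_1+\dots+T_N\le\mathbf I.
\end{equation}

The inequality in the next lemma is from \cite{wcsg}, and the case of equality is from \cite{bc2}.

\begin{lem}\label{wu}
If $\lambda$ has a code of size $N$, then $\lambda_1\le d/N$. If $\lambda_1=d/N$, then the code is unitary.
\end{lem}

\begin{proof}
By \eqref{trT} and \eqref{sumT} we have $N\lambda_1\le\sum_i\tr T_i\le d$. In the case of equality \eqref{trT} shows that each message has norm $1$. As its trace is also $1$, it has rank one.
\end{proof}

\section{Bounds on the Schmidt vector}

Our aim in this section is the sharp bound for $d+1$ messages. We begin with an inequality for unitary codes. Its case $k=1$, $N=d+1$ reads $\lambda_1\le(d-1)(1-\lambda_1)$, which is the bound required by Conjecture \ref{MOR}.

\begin{thm}\label{ineq}
Suppose that $\lambda$ has a unitary code of size $N>kd$, where $k\ge1$. Then $s>k$, and $\mu=\lambda_{k+1}+\dots+\lambda_s$ satisfies
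\begin{equation}\label{star}
\mu\bigg((d-1)\sum_{j=1}^k\frac1{\lambda_j}-(k-1)N\bigg)\ge1.
\end{equation}
\end{thm}

\begin{proof}
The vectors $\xi_i=V_i\Lambda^{1/2}$ are orthonormal in $\Hil$. Hence $sd\ge N$ and $s>k$. Since $N>kd$, their span contains a unit vector $\eta$ whose first $k$ columns vanish. Let $Z$ and $Y_i$ consist of the last $s-k$ columns of $\eta$ and $\xi_i$, respectively. The $d\times d$ matrix $\sigma=ZZ^*$ is positive with trace $1$. Thus, $\mathbf I-\sigma$ is positive with trace $d-1$.

Let $v_{ij}$ be the $j$th column of $V_i$, and set $\Pi_i=\sum_{j\le k}v_{ij}v_{ij}^*$. This is a projection of rank $k$ with $\Pi_iY_i=0$. Since $\norm{Y_i}^2=\mu$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{ineq1}
|\langle\eta,\xi_i\rangle|^2\le\mu\norm{(\mathbf I-\Pi_i)Z}^2
=\mu\Big(\tr\big((\mathbf I-\sigma)\Pi_i\big)-(k-1)\Big).
\end{equation}
Bessel's inequality for $\{\xi_i\}$, applied to matrices supported on the $j$th column, shows that $\lambda_j\sum_iv_{ij}v_{ij}^*\le\mathbf I$. Therefore,
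\[
\sum_{i=1}^N\Pi_i\le\bigg(\sum_{j=1}^k\frac1{\lambda_j}\bigg)\mathbf I.
\]
Now sum \eqref{ineq1} over $i$. The left sides add up to $\norm{\eta}^2=1$, and we obtain \eqref{star}.
\end{proof}

For a general message the first column of $\xi_\alpha$ need not be orthogonal to the other columns, so \eqref{ineq1} is not available. The following lemma replaces it when $k=1$.

\begin{lem}\label{key}
Suppose that $\lambda_1\ge2/3$, and set $\mu=1-\lambda_1$. Let $\rho$ be a message with $\tr T<1$. Then there is a unit vector $\xi$ in the range of $\rho$ such that for every unit vector $\eta=(0,Z)\in\Hil$,
\begin{equation}\label{key0}
|\langle\eta,\xi\rangle|^2\le\frac{\mu}{\lambda_1}\tr\big((\mathbf I-ZZ^*)T\big).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{trT} we have $\mu>0$. Write $\xi_\alpha=(x_\alpha,Y_\alpha)$ in \eqref{message}. Replacing the $\xi_\alpha$ by their linear combinations with a unitary matrix of coefficients changes neither sum in \eqref{message}. Hence, after diagonalizing a Gram matrix, we may assume that the $x_\alpha$ are mutually orthogonal and that $x_1$ is the longest. Define
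\[
a=\norm{x_1}^2,\qquad b=\norm{Y_1}^2,\qquad
a'=\sum_{\alpha\ge2}\norm{x_\alpha}^2,\qquad b'=\sum_{\alpha\ge2}\norm{Y_\alpha}^2.
\]
Since $\Lambda$ is diagonal, \eqref{message} gives
\begin{equation}\label{key1}
a+a'=\lambda_1,\qquad b+b'=\mu,\qquad \sum_\alpha x_\alpha^*Y_\alpha=0.
\end{equation}
Set $u=x_1/\sqrt a$ and $\rho'=\sum_{\alpha\ge2}\proj{\xi_\alpha}$. We will show that $\xi=\xi_1/\sqrt{a+b}$ satisfies \eqref{key0}.

\textbf{Step 1.} We claim that
\begin{equation}\label{key2}
aa'\le bb'\qquad\text{and}\qquad a\ge 7/12.
\end{equation}
The first inequality is trivial if $\rho'=0$. Otherwise, we have $\proj{\xi_1}\le(a+b)P$ and $\rho'\le(a'+b')P$. Using the former on $u$ and the latter on $u^\perp$ we get
\[
\frac a{a+b}+\frac{a'}{a'+b'}\le\tr T<1,
\]
which yields $aa'<bb'$. Next, for any $v=(y,W)\in\Hil$ the orthogonality of the $x_\alpha$ gives
\[
\langle v,\rho v\rangle\le\big(\sqrt a\,\norm y+\sqrt\mu\,\norm W\big)^2\le(a+\mu)\norm v^2.
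\]
By \eqref{trT} it follows that $\lambda_1<a+\mu$, and so $a>1/3$. Consequently,
\[
a'\le\frac{bb'}{a}\le\frac{3\mu^2}{4}\le\frac1{12},
\qquad\text{and}\qquad a=\lambda_1-a'\ge\frac7{12}.
\]

\textbf{Step 2.} We claim that
\begin{equation}\label{key3}
R:=\frac{\proj{\xi_1}}{a+\mu}+\frac{\rho'}{a'+\mu}\le P.
\end{equation}
Let $v=(tu+y,W)\in\Hil$, where $t\in\C$ and $y\perp u$. By the triangle and Cauchy--Schwarz inequalities,
\begin{align*}
|\langle\xi_1,v\rangle|^2&\le\big(\sqrt a\,|t|+\sqrt b\,\norm W\big)^2
\le(a+\mu)\Big(|t|^2+\frac b\mu\norm W^2\Big),\\
\langle v,\rho'v\rangle&\le\big(\sqrt{a'}\,\norm y+\sqrt{b'}\,\norm W\big)^2
\le(a'+\mu)\Big(\norm y^2+\frac{b'}\mu\norm W^2\Big).
\end{align*}
As $b+b'=\mu$, this shows that $\langle v,Rv\rangle\le\norm v^2$. Since $R=PRP$, we obtain \eqref{key3}.

\textbf{Step 3.} Let $\eta=(0,Z)$ be a unit vector. Set $\sigma=ZZ^*$ and $c=u^*\sigma u\in[0,1]$. Since $\tr\sigma=1$, we have $x^*(\mathbf I-\sigma)x\ge c\norm x^2$ for all $x\perp u$. By \eqref{key3},
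\begin{equation}\label{key4}
\tr\big((\mathbf I-\sigma)T\big)\ge\tr\big((\mathbf I-\sigma)E^*RE\big)
\ge\frac{a(1-c)}{a+\mu}+\frac{a'c}{a'+\mu}=:Q.
\end{equation}
The last identity in \eqref{key1} implies that $\sqrt a\,\norm{u^*Y_1}\le\sqrt{a'b'}$. Splitting $Z$ and $Y_1$ along $u^\perp$ and $u$, we find that
\[
|\langle\eta,\xi_1\rangle|\le\sqrt{(1-c)b}+\sqrt{ca'b'/a}.
\]
One more application of the Cauchy--Schwarz inequality gives
\begin{equation}\label{key5}
|\langle\eta,\xi_1\rangle|^2\le Q\,\frac{b(a+\mu)+b'(a'+\mu)}{a}=Q\,\frac{ab+a'b'+\mu^2}{a}.
\end{equation}

\textbf{Step 4.} By \eqref{key4} and \eqref{key5} it remains to show that
\[
D:=\mu a(a+b)-\lambda_1(ab+a'b'+\mu^2)\ge0.
\]
Substituting $a+b=1-a'-b'$ and $ab+\mu^2=\mu(1-a')-ab'$ we have
\[
D=ab'(\lambda_1-\mu)-\mu a'(1-a')-\lambda_1a'b'
\ge ab'(\lambda_1-\mu)-a'(\mu+\lambda_1b').
\]
Since $\lambda_1b\le\mu$, we have $b(\mu+\lambda_1b')\le\mu b+\mu b'=\mu^2$. Thus, \eqref{key2} gives $a'(\mu+\lambda_1b')\le b'\mu^2/a$, and
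\[
D\ge\frac{b'}a\big(a^2(\lambda_1-\mu)-\mu^2\big)\ge\frac{b'}a\Big(\frac{49}{144}\cdot\frac13-\frac19\Big)\ge0.
\qedhere
\]
\end{proof}

We can now prove the bound for arbitrary encodings.

\begin{thm}\label{dplus}
If $\lambda$ has a code of size $d+1$, then $\lambda_1\le1-1/d$.
\end{thm}

\begin{proof}
Suppose that $\mu=1-\lambda_1<1/d$. Then $\lambda_1>2/3$. By \eqref{sumT}, and by \eqref{trT} applied to the other $d$ messages, we have for each $i$,
\[
\tr T_i\le d-d\lambda_1=d\mu<1.
\]
Let $\xi_1,\dots,\xi_{d+1}$ be the vectors which Lemma \ref{key} provides for the $d+1$ messages. They are orthonormal, and their first columns are linearly dependent. Hence their span contains a unit vector $\eta=(0,Z)$. By \eqref{key0} and \eqref{sumT},
\[
1=\sum_{i=1}^{d+1}|\langle\eta,\xi_i\rangle|^2
\le\frac\mu{\lambda_1}\tr\bigg((\mathbf I-ZZ^*)\sum_{i=1}^{d+1}T_i\bigg)
\le\frac{(d-1)\mu}{\lambda_1}.
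\]
That is, $\mu\ge1/d$, which is a contradiction.
\end{proof}

\section{The codes and the proof of the conjecture}

In this section we construct the unitary codes. With one exception, each of them is the orbit of a single isometry under diagonal modulations. Modulations of this kind appear in \cite{mor} and in the construction of tight fusion frames by Casazza et al.\ \cite{cfmwz}. To choose the isometry we lay the weights $N\lambda_1,N\lambda_2,\dots$ one after another on $N$ slots of capacity $1$. Filling unit slots in order, and splitting a weight when a slot overflows, is the mechanism of spectral tetris \cite{cfmwz} and of the algorithm for projections with prescribed diagonal in \cite{bj}.

We index the coordinates of $\C^d$ by $x=0,\dots,d-1$, and we denote the standard basis by $\{e_x\}$.

\begin{lem}\label{mod}
Let $f_1,\dots,f_s\in\C^d$ be orthonormal, and let $b_1,\dots,b_s$ be integers. Suppose that for each integer $c$,
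\begin{equation}\label{slots}
\sum_{(x,j):\ x+b_j\equiv c\ (\mathrm{mod}\ N)}N\lambda_j|f_j(x)|^2=1.
\end{equation}
Then $\lambda$ has a unitary code of size $N$.
\end{lem}

\begin{proof}
Let $\omega=e^{2\pi i/N}$. For $t=0,\dots,N-1$ let $V_t$ be the $d\times s$ matrix with entries $\omega^{t(x+b_j)}f_j(x)$. It is obtained from the isometry $V_0$ by multiplying on both sides by diagonal unitaries, so it is an isometry. By \eqref{slots},
\[
\tr(\Lambda V_t^*V_{t'})=\sum_{x,j}\lambda_j|f_j(x)|^2\omega^{(t'-t)(x+b_j)}
=\frac1N\sum_{c=0}^{N-1}\omega^{(t'-t)c}=\delta_{tt'}.
\qedhere
\]
\end{proof}

For $\lambda^{(N)}$ the orthonormal vectors come from a partial Hadamard matrix with a prescribed relation among its rows.

\begin{lem}\label{had}
Let $k\ge1$ and $2\le r<d$. Suppose that either $k\le d/3$, or $r$ divides $d$ and $r(d-k)\ge d$. Then there is a $d\times k$ matrix $H$ with unimodular entries and orthogonal columns, such that some $r$ distinct rows of $H$ have a vanishing linear combination with unimodular coefficients.
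\end{lem}

\begin{proof}
Suppose first that $r$ divides $d$ and $k\le d-d/r$. Let $H$ consist of $k$ columns of the Fourier matrix $(e^{2\pi ixj/d})$ whose indices $j$ are not divisible by $r$. There are $d-d/r$ such columns. The $r$ rows indexed by the multiples of $d/r$ add up to zero.

Now let $k\le d/3$. For $m\ge k$ let $F_m$ be the $m\times k$ matrix with rows
\[
h_{m,x}=\big(e^{2\pi ixj/m}\big)_{j=0}^{k-1},\qquad x=0,\dots,m-1.
\]
Its columns are orthogonal, and the same is true of any matrix obtained by stacking such blocks. The row $h_{m,0}=(1,\dots,1)$ does not depend on $m$. If $m>k$, then
\begin{equation}\label{rel}
\sum_{x=0}^{m-1}e^{-2\pi ixk/m}h_{m,x}=0.
\end{equation}
Let $\zeta=e^{2\pi i/3}$. Two equal rows cancel with the coefficients $1,-1$, and three equal rows cancel with the coefficients $1,\zeta,\zeta^2$. We call these relations pairs and triples.

If $k<r\le d-k$, then we stack $F_r$ and $F_{d-r}$ and use \eqref{rel} with $m=r$. In the remaining cases we stack $F_k$, $F_k$, and $F_m$, where $m=d-2k\ge k$. The two copies of $F_k$ provide $k$ disjoint pairs, indexed by $x=0,\dots,k-1$.

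\textbf{Case 1:} $r\le k$. If $r$ is even, use $r/2$ pairs. If $r$ is odd, use the triple formed by the first rows of the three blocks, and $(r-3)/2$ pairs with $x\ne0$.

\textbf{Case 2:} $r>d-k$ and $m=k$. The three blocks are equal and $2k<r<3k$. Use a triple for $r-2k$ values of $x$ and a pair for the other $3k-r$ values.

\textbf{Case 3:} $r>d-k$ and $m>k$. Set $r'=r-m$, so that $k<r'<2k$. Start with the relation \eqref{rel} on the third block. If $r'$ is even, add $r'/2$ pairs. If $r'$ is odd, add $(r'-1)/2\le k-1$ pairs with $x\ne0$, and add $\zeta h_{m,0}-\zeta h_{k,0}=0$, where $h_{k,0}$ is taken from the first block. The coefficient of $h_{m,0}$ becomes $1+\zeta$, which is unimodular.

In each case exactly $r$ rows have a nonzero coefficient, and these coefficients are unimodular.
\end{proof}

\begin{thm}\label{exist}
Let $N=kd+r$. Suppose that $r=0$ and $1\le k\le d$, or that $k$ and $r$ are as in Lemma \ref{had}. Then $\lambda^{(N)}$ has a unitary code of size $N$.
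\end{thm}

\begin{proof}
If $r=0$, let $H$ consist of $k$ columns of the Fourier matrix. Otherwise, take $H$ from Lemma \ref{had} and permute its rows so that the relation involves the rows $0,\dots,r-1$, with coefficients $c_0,\dots,c_{r-1}$. Let $f_1,\dots,f_k$ be the columns of $H/\sqrt d$. If $r>0$, set also
\[
f_{k+1}=\frac1{\sqrt r}\sum_{x=0}^{r-1}\overline{c_x}\,e_x.
\]
These vectors are orthonormal, and $N\lambda^{(N)}_j|f_j(x)|^2=1$ whenever $f_j(x)\ne0$. Set $b_j=(j-1)d$. As $(x,j)$ runs over the pairs with $f_j(x)\ne0$, the sum $x+b_j$ takes each of the values $0,\dots,N-1$ exactly once. Hence Lemma \ref{mod} applies.
\end{proof}

We turn to Schmidt rank two. Here one slot is shared by the two weights.

\begin{lem}\label{share}
Let $\lambda=(\lambda_1,\lambda_2)$ and $N=\lfloor d/\lambda_1\rfloor$. If $N\ge d+2$, then $\lambda$ has a unitary code of size $N$.
\end{lem}

\begin{proof}
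Since $\lambda_1\ge1/2$, we have $N\le2d$. If $N=2d$, then $\lambda=\lambda^{(2d)}$ and Theorem \ref{exist} applies. Thus, we may assume that $N=d+n$ with $2\le n\le d-1$. Set $\tau=d-N\lambda_1\in[0,1)$, so that $N\lambda_2=n+\tau$. Prescribe the moduli of unit vectors $f_1,f_2$ by
\[
N\lambda_1|f_1(x)|^2=\begin{cases}1&x\le d-2,\\1-\tau&x=d-1,\end{cases}
\qquad
N\lambda_2|f_2(x)|^2=\begin{cases}\tau&x=0,\\1&1\le x\le n,\\0&x>n.\end{cases}
\]
Then \eqref{slots} holds with $b_1=0$ and $b_2=d-1$.

It remains to choose the phases so that $f_1\perp f_2$. Recall that nonnegative numbers can be multiplied by unimodular factors so as to add up to zero, provided the largest of them does not exceed the sum of the others. Up to a common factor, the products $|f_1(x)f_2(x)|$ for $x=0,\dots,n$ are
\[
\sqrt\tau,1,\dots,1\quad\text{if }n\le d-2,
\qquad\qquad
\sqrt\tau,1,\dots,1,\sqrt{1-\tau}\quad\text{if }n=d-1.
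\]
The first list contains at least two ones. The second contains at least one, and $\sqrt\tau+\sqrt{1-\tau}\ge1$. Thus, the phases exist in both cases.
\end{proof}

The code of size $d+1$ is the exception mentioned above. For $\lambda_1=1-1/d$ such a code was given in \cite{mor}. We extend that construction, which consists of two special messages and an orbit of $d-1$ others, to all smaller $\lambda_1$.

\begin{lem}\label{plus}
If $\lambda=(\lambda_1,\lambda_2)$ and $\lambda_1\le1-1/d$, then $\lambda$ has a unitary code of size $d+1$.
\end{lem}

\begin{proof}
Set $q=\lambda_2/\lambda_1\in[1/(d-1),1]$, and define nonnegative numbers $\kappa,\beta,\gamma$ by
\[
\kappa^2=\frac1{q(d-1)},\qquad\beta^2=1-\frac q{d-1},\qquad\gamma^2=1-\kappa^2.
\]
Let $\omega=e^{2\pi i/(d-1)}$, and define $M$ on the span of $e_2,\dots,e_{d-1}$ by $Me_x=\omega^{x-1}e_x$. Let $p,p'$ be unit vectors in this span whose $d-2$ coordinates have equal moduli, and let $\theta$ be real. These will be specified below. We take the $d+1$ matrices with the columns $(u_\pm,w_\pm)$ and $(u_t,w_t)$, $t=0,\dots,d-2$, where
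\begin{align*}
u_\pm&=(e_1\pm e_0)/\sqrt2,& u_t&=q\kappa(i\sin\theta\,e_0-\cos\theta\,e_1)+\beta M^tp,\\
w_\pm&=(e_0\mp e_1)/\sqrt2,& w_t&=\kappa(\cos\theta\,e_0+i\sin\theta\,e_1)+\gamma M^tp'.
\end{align*}
All of these are unit vectors.

First, we verify \eqref{ucode}. We have $u_+\perp u_-$ and $w_+\perp w_-$. Since $\lambda_1q=\lambda_2$, we also have $\lambda_1u_\pm^*u_t+\lambda_2w_\pm^*w_t=0$. For $t\ne t'$ both $(M^tp)^*M^{t'}p$ and $(M^tp')^*M^{t'}p'$ equal $-1/(d-2)$. Hence
\[
\lambda_1u_t^*u_{t'}+\lambda_2w_t^*w_{t'}=\frac{\lambda_1(q-1)+\lambda_2(1/q-1)}{d-2}=0.
\]

Next, we arrange that the matrices are isometries. We have $u_\pm\perp w_\pm$ and
\[
u_t^*w_t=-\frac{i\sin2\theta}{d-1}+\beta\gamma\,p^*p'.
\]
If $d\ge4$, take $\theta=0$ and $p\perp p'$. If $d=3$, take $p=e_2$, $p'=ie_2$, and $\sin2\theta=2\beta\gamma$. This is possible since in that case
\[
\beta^2\gamma^2=\frac54-\frac12\Big(q+\frac1q\Big)\le\frac14.
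\qedhere
\]
\end{proof}

We now have all that is needed for the results of Section 1.

\begin{proof}[Proof of Theorem \ref{main} and Conjecture \ref{MOR}]
The unitary code for $\nu$ is given by Lemma \ref{plus} in case (i) and by Theorem \ref{exist} in case (ii). Let $\lambda$ have a code of size $N$. In case (i), Theorem \ref{dplus} gives $\lambda_1\le\nu_1$. Since $\nu$ has two terms, it majorizes $\lambda$. In case (ii), Lemma \ref{wu} gives
\[
\lambda_1+\dots+\lambda_m\le\min\{1,md/N\}=\nu_1+\dots+\nu_m\qquad\text{for all }m.
\]
The entropy is strictly Schur concave \cite{moa}, so $\lambda$ has strictly larger entropy than $\nu$ unless $\lambda=\nu$.

Since $d\ge3$, every $N$ with $d<N<2d$ has $k=1\le d/3$, while $N=2d$ has $r=0$. Hence Conjecture \ref{MOR} is a special case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
If $\lambda_1>1-1/d$, then by Theorem \ref{dplus} there is no code of size $d+1$, and the cyclic shifts give a unitary code of size $d$. If $\lambda_1\le1-1/d$, then $N=\lfloor d/\lambda_1\rfloor\ge d+1$. Lemma \ref{share} or Lemma \ref{plus} gives a unitary code of size $N$, and Lemma \ref{wu} excludes any larger code.
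\end{proof}

\begin{proof}[Proof of Theorem \ref{sat}]
By Lemma \ref{wu}, a code of size $N$ for $\lambda^{(N)}$ is unitary. Theorem \ref{ineq} then gives
\[
1\le\frac rN\Big((d-1)\frac{kN}d-(k-1)N\Big)=\frac{r(d-k)}d.
\]
Conversely, \eqref{rdk} implies that $r\ge2$, so Theorem \ref{exist} applies if $k\le d/3$ or if $r$ divides $d$.
\end{proof}

\section{A saturation problem}

Theorem \ref{main} does not determine the least entangled state for every $N\le d^2$. The proof of that theorem shows that $\lambda^{(N)}$ is the answer whenever it has a code of size $N$. By Theorem \ref{sat} this requires $r=0$ or \eqref{rdk}. We do not know whether there is any further obstruction when $k>d/3$.

\begin{problem}
Let $N=kd+r$, where $0<r<d$ and $r(d-k)\ge d$. Does $\lambda^{(N)}$ always have a code of size $N$?
\end{problem}

A positive answer would follow from an extension of Lemma \ref{had} to all such $k$ and $r$.

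When \eqref{rdk} fails, the only case we have settled is $N=d+1$. For $N=kd+1$ with $2\le k\le d/3$, Theorem \ref{main} shows that $\lambda^{(N+1)}$ has a code of size $N$, and Theorem \ref{sat} shows that $\lambda^{(N)}$ does not. Theorem \ref{ineq} points to a candidate between the two.

\begin{problem}
Let $N=kd+1$, where $2\le k\le d/3$. Does the least entangled Schmidt vector with a code of size $N$ have the form
\[
\frac1N\big(\underbrace{d,\dots,d}_{k-1},\,d-\tau,\,1+\tau\big),
\]
where $\tau\in(0,1)$ is chosen to give equality in \eqref{star}?
\end{problem}

For $k=1$ this recipe gives $\tau=1/d$, and the resulting vector is the one in Theorem \ref{main}(i).

\end{document}
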